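\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\eps{\varepsilon}

\begin{document}

\title{Flip Classes of Convex Quadrilateral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components of the flip graph of geometric quadrilateral meshes, in which every quadrilateral has to stay convex. Bern, Eppstein and Erickson determined them for topological meshes of a disc. We prove that the convex meshes of a planar polygonal domain with $h$ holes and an even number of sides form exactly $2^{h+1}$ flip classes. In particular two convex meshes of a simple polygon are connected by flips if and only if their numbers of quadrilaterals have the same parity. No displacement of vertices is needed. We obtain the classification on every compact surface of constant curvature with cone points and polygonal boundary: the only obstructions are the parity and a class in the first cohomology group modulo $2$.
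\end{abstract}

\maketitle

\section{Introduction}

A flip of a quadrilateral mesh removes a patch which looks like a part of the boundary of a cube, and puts the complementary part in its place. It exchanges one quadrilateral for five, two for four, or three for three (in two different ways). Flips are the cubical version of the bistellar moves of triangulations. In~\cite{BEE} Bern, Eppstein and Erickson proposed them as basic operations for mesh generation and improvement, and studied the \emph{flip graph}, whose nodes are the meshes of a domain with a fixed boundary.

They distinguish two kinds of meshes. A \emph{topological} mesh is an abstract cubical complex. In a \emph{geometric} mesh the edges are straight and the quadrilaterals are strictly convex, which is the condition for a bilinear finite element to be non-degenerate. They proved that the flip graph of topological meshes of a simply connected domain has two components, given by the parity of the number of quadrilaterals.

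The topological theory is by now complete. Funar related flips to the cobordism of the dual immersed hypersurfaces~\cite{Fu1} and settled the case of surfaces~\cite{Fu2}. Adiprasito and Liu proved his conjecture in all dimensions~\cite{AL}. Other systems of moves for topological quadrangulations are studied in~\cite{Na} and~\cite{Ko}.

These results do not decide which geometric meshes are connected by flips, and as far as we know this problem has been open since~\cite{BEE}, even for convex polygons. For planar triangulations the corresponding result goes back to Lawson~\cite{La}. The difficulty for quadrilaterals is that a flip which is allowed combinatorially is often impossible geometrically. For instance, if the union of two adjacent quadrilaterals has a reflex angle at an end of the common edge, the flip into four would put that whole angle in one quadrilateral. Moreover a flip does not move the vertices that it keeps, and in a non-convex domain a topological mesh need not have any convex realization.

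In this paper we solve the problem for all planar polygonal domains, and more generally for surfaces of constant curvature with cone points. The answer is that convexity creates no new obstruction. We show first that any continuous motion of the vertices can be replaced by flips. This lets us deduce the case of convex polygons from the topological theorem. Then we pass to a general surface by cutting it into convex cells. The attempt to refine two meshes simultaneously meets one cohomological obstruction, and the parities of the cells add up to a second one.

\section{Main results}

We give here the statement of the classification and the plan of its proof. From now on ``mesh'' means geometric mesh. The precise definitions are in Section~\ref{sec:prelim}.

\subsection{The classification}

Let $S$ be a compact connected surface of constant curvature with cone points and polygonal boundary. Let $V$ be a finite set of marked points which contains the cone points and the corners. The points of $V$ are vertices of every mesh, and no other vertex is allowed on $\partial S$.

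A mesh $Q$ has two invariants. One is the parity of its number $|Q|$ of quadrilaterals. The other is the class
$$w(Q)\in H^1(S,V;\ZZ/2)$$
of the cochain which takes the value $1$ on every edge. Both are familiar from the topological theory (\cite{Na}, \cite{Fu2}). In Theorem~\ref{th:main} and Corollary~\ref{cor:count} we prove the following.

\begin{theorem*}
Two meshes $Q,Q'$ of $(S,V)$ are connected by flips through meshes by strictly convex quadrilaterals if and only if $w(Q)=w(Q')$ and $|Q|\equiv|Q'|$ modulo $2$. If the number of boundary edges is even, there are exactly $2^{b+1}$ flip classes, where $b=\dim H_1(S\setminus(V\cup\partial S);\ZZ/2)$.
\end{theorem*}

\subsection{Collars and motions}

In Section~\ref{sec:motion} we insert a thin ring of quadrilaterals along the boundary of a patch, and enlarge the patch by one quadrilateral at a time. Each step is a flip, but between two steps some vertices may have to move. Applied around one vertex, the same construction lowers its degree, and only needs to move a vertex of degree $4$. An induction then shows that all motions are compositions of flips (Theorem~\ref{th:motion}).

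\subsection{From topological flips to geometric flips}

In Section~\ref{sec:convex} we treat convex polygons (Theorem~\ref{th:convex}). Here we use two results from the literature: the theorem of~\cite{BEE} quoted above and Tutte's theorem on convex drawings. A ring around the support of a topological flip allows us to draw that support as a convex polygon, inside which the flip can be performed.

\subsection{The obstructions}

In Section~\ref{sec:global} we attach two flip classes, one of each parity, to every decomposition of $S$ into convex polygons with even numbers of sides. We show that they depend only on the class $w$ of the decomposition. Section~\ref{sec:examples} contains consequences and examples.

\subsection{Open questions}

We do not answer the following questions.
\begin{enumerate}
\item Can the number of flips be bounded in terms of $|Q|+|Q'|$ alone? Our proof uses compactness, and gives no bound independent of the positions of the vertices.
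\item What are the flip classes if all the angles must stay in a prescribed compact subinterval of $(0,\pi)$?
\end{enumerate}

\section{Meshes and flips}
\label{sec:prelim}

Let $M$ be the Euclidean plane, the hyperbolic plane or the round sphere.

\begin{definition}
A \emph{convex polygon} is the convex hull of a finite non-collinear subset of $M$ (contained in an open hemisphere in the spherical case), together with a finite set of boundary points, its \emph{vertices}, which includes the corners. Its \emph{sides} are the segments between consecutive vertices. It is \emph{even} if the number of vertices is even, and \emph{strict} if every vertex is a corner. A \emph{quad} is a strict convex polygon with four vertices.
\end{definition}

\begin{remark}
\label{re:chart}
The Klein model and the gnomonic projection send geodesics to straight lines. So a statement about convex subdivisions of a single convex polygon only needs to be proved in the Euclidean plane.
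\end{remark}

\begin{definition}
A \emph{polygonal surface} is a pair $(S,V)$ as follows. $S$ is a compact connected surface, possibly with boundary, obtained as a regular CW complex by gluing triangles of $M$ by isometries of their sides. $V$ is a set of vertices which contains all the boundary vertices and all the interior vertices of total angle different from $2\pi$. We retain only the metric and the set $V$, whose points are called \emph{marked}.
\end{definition}

The main example is a planar polygonal domain, possibly with holes, where $V$ is the set of its vertices. A convex polygon is regarded as a polygonal surface in the same way.

\begin{definition}
A \emph{decomposition} of $(S,V)$ is a finite regular CW structure on $S$ such that
\begin{enumerate}
\item each closed $2$-cell, with its path metric, its vertices and its edges, is isometric to a convex polygon with its vertices and its sides;
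\item every marked point is a vertex, and every vertex on $\partial S$ is marked.
\end{enumerate}
It is \emph{even} if all its $2$-cells are even, and it is a \emph{mesh} if they are all quads.
\end{definition}

In a planar domain two quads of a mesh meet, by convexity, in the empty set, a vertex or an edge. So we recover the geometric meshes of~\cite{BEE}.

\begin{definition}
\label{def:flip}
Two meshes $Q,Q'$ differ by a \emph{flip} if there is a closed disc $B\subset S$, with no marked point in its interior, such that
\begin{enumerate}
\item $B$ is a subcomplex of both meshes, and they have the same cells outside the interior of $B$;
\item the sphere obtained by gluing $Q|_B$ and $Q'|_B$ along $\partial B$ is combinatorially the boundary of a cube.
\end{enumerate}
We write $Q\sim Q'$, and call the meshes \emph{equivalent}, if they are connected by a finite sequence of flips.
\end{definition}

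There are six possibilities for $Q|_B$: one face of the cube, two adjacent faces, three faces around a vertex, three faces in a row, and the complements of the first two. In all cases $|Q|\equiv|Q'|$ modulo $2$.

We recognize meshes by means of the following standard criterion.

\begin{lemma}
\label{lem:degree}
Let $X$ be a regular CW structure on an oriented disc. Place its vertices in $\RR^2$ and draw its edges straight. Suppose that $\partial X$ goes homeomorphically and counterclockwise onto the boundary of a simple polygon $P$, and that the boundary of each $2$-cell goes in the same way onto the boundary of a strict convex polygon. Then these polygons form a decomposition of $P$ isomorphic to $X$.
\end{lemma}

\begin{proof}
Extend the drawing to a piecewise linear map $f$ which is an orientation preserving embedding on each $2$-cell. By degree theory, a point outside the images of the edges has one preimage if it is in $P$, and none otherwise. On the interior of the disc $f$ is open, since it is a local homeomorphism away from the vertices and a branched covering near each of them. Hence it sends the interior into the interior of $P$. It is injective there, because two points with the same image would produce an open set of points with two preimages. So $f$ is a homeomorphism onto $P$.
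\end{proof}

A closed polygonal line with four vertices which turns strictly to the left at each of them bounds a quad, since its total turning is a multiple of $2\pi$ in $(0,4\pi)$. So for meshes the hypothesis on the $2$-cells is the positivity of finitely many determinants. In particular a small displacement of the interior vertices of a mesh gives a mesh.

\section{Collars and motions of vertices}
\label{sec:motion}

In this section $Q$ is a mesh of a simple polygon in $\RR^2$.

\subsection{Collars}

The following construction is a geometric form of the pillowing of Mitchell and Tautges~\cite{MT}. For topological meshes, its factorization into flips along a shelling is known; see~\cite[Section 2]{AL}.

\begin{notation}
A \emph{patch} is a subcomplex $R$ of $Q$ homeomorphic to a closed disc. For a vertex $x\in\partial R$, let $K_x(R)$ be the set of vectors which point strictly to the inner side of both edges of $\partial R$ at $x$. If $R$ occupies at $x$ the directions with argument in $[0,\theta]$, where $0<\theta<2\pi$, then $K_x(R)$ is the non-empty open convex cone of the vectors with argument in
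\begin{equation}
\label{eq:cone}
\big(\max(0,\theta-\pi),\ \min(\pi,\theta)\big).
\end{equation}
For any other vertex of $Q$ put $K_x(R)=\RR^2$. Finally put $K(R)=\prod_xK_x(R)$.
\end{notation}

\begin{definition}
Let $u\in K(R)$ and $\eps>0$. Write $x'=x+\eps u_x$. We define $Q(R,u,\eps)$ by keeping the quads outside $R$, replacing each quad $xyzt$ of $R$ by $x'y'z't'$, and adding a \emph{collar quad} $xyy'x'$ for each edge $xy$ of $\partial R$.
\end{definition}

\begin{lemma}
\label{lem:collar}
If $u$ ranges over a compact subset of $K(R)$, then $Q(R,u,\eps)$ is a mesh for all sufficiently small $\eps$.
\end{lemma}

\begin{proof}
The displaced quads remain strictly convex. Suppose that $R$ lies to the left of the edge $xy$ of $\partial R$. The determinants which measure the turns of $xyy'x'$ at $x$ and at $x'$ are both $\eps\det(y-x,u_x)+O(\eps^2)$. Those at $y$ and at $y'$ are $\eps\det(y-x,u_y)+O(\eps^2)$. They are positive for small $\eps$, and Lemma~\ref{lem:degree} applies to the polygon $R$.
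\end{proof}

If $R$ is a single quad, then $Q$ and $Q(R,u,\eps)$ differ by a flip. The next lemma allows us to enlarge $R$.

\begin{lemma}
\label{lem:step}
Let $R$ and $R^+=R\cup q$ be patches, where $q$ is a quad which meets $R$ in a path $\gamma$ of one, two or three edges. Then $K(R)\cap K(R^+)$ is not empty. For $u$ in it and $\eps$ small, $Q(R,u,\eps)$ and $Q(R^+,u,\eps)$ differ by a flip.
\end{lemma}

\begin{proof}
Unless $x$ is an end of $\gamma$, either the cones $K_x(R)$ and $K_x(R^+)$ are equal or one of them is $\RR^2$. At an end of $\gamma$ the angle grows from $\theta$ to $\theta^+$, with $\theta^+<\theta+\pi$ and $\theta^+<2\pi$. Measure arguments from the boundary edge at $x$ which is common to both patches. By~(\ref{eq:cone}) the two cones meet in the directions of the interval $(\max(0,\theta^+-\pi),\min(\pi,\theta))$, which is not empty.

The first mesh contains $q$ and the collar quads over $\gamma$. The second contains instead the displaced copy of $q$ and the collar quads over the other edges of $q$. All the remaining quads are common. The six quads just listed are the faces of the cube $q\times[0,1]$.
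\end{proof}

\subsection{An inductive construction of motions}

\begin{definition}
An interior vertex $v$ of $Q$ is \emph{movable} if all the meshes obtained by displacing $v$ within some neighbourhood, and no other vertex, are equivalent to $Q$.
\end{definition}

\begin{remark}
\label{re:movable}
Let $Q=Q_0,Q_1,\dots,Q_m$ be a sequence of flips in which $v$ is never in the interior of the flipped disc. If we displace $v$ slightly, in the same way in all the $Q_i$, we obtain again a sequence of flips. So $v$ is movable in $Q$ if it is movable in $Q_m$. Also, $v$ is movable in $Q_m$ if a further flip deletes it, since the result of this flip does not depend on the position of $v$.
\end{remark}

\begin{proposition}
\label{prop:movable}
Every interior vertex of every mesh of a simple polygon is movable.
\end{proposition}

\begin{proof}
We use induction on the degree $k$ of the vertex $v$. We have $k\geq3$, because all angles are smaller than $\pi$. Choose three consecutive quads $q_1,q_2,q_3$ around $v$, with angles $\alpha_1,\alpha_2,\alpha_3$ at $v$, and put $R_j=q_1\cup\dots\cup q_j$. Two quads around $v$ meet only in $v$ or in an edge at $v$. So the $R_j$ are patches, and Lemma~\ref{lem:step} applies to $R_1\subset R_2$ and to $R_2\subset R_3$.

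A vertex $x\neq v$ belongs to at most two of the $q_j$. Hence Lemma~\ref{lem:step} gives a vector $u_x$ which lies in all three cones $K_x(R_j)$. We fix these vectors. It remains to choose $u_v$, after which we take $\eps$ small.

\smallskip
\textsc{Degree $3$.} Here $v$ is interior to $R_3$, so any $u_v\in K_v(R_1)\cap K_v(R_2)$ lies in all three cones. We obtain a sequence of flips
\begin{equation}
\label{eq:three}
Q,\quad Q(R_1,u,\eps),\quad Q(R_2,u,\eps),\quad Q(R_3,u,\eps).
\end{equation}
The last flip deletes $v$, and we conclude by Remark~\ref{re:movable}.

\smallskip
For $k\geq4$ the vertex $v$ lies on the boundary of every $R_j$. In $Q(R_j,u,\eps)$ it has lost $j-1$ edges and gained the edge $vv'$. So $v$ has degree $k-j+2$, and $v'$ has degree $j+2$.

\smallskip
\textsc{Degree $4$.} Suppose first that some two consecutive angles at $v$ have a sum different from $\pi$. Then we can choose the $q_j$ so that $\alpha_2+\alpha_3<\pi$. By~(\ref{eq:cone}) the three cones $K_v(R_j)$ contain the directions in the non-empty interval $(\alpha_1+\alpha_2+\alpha_3-\pi,\alpha_1)$. So we have again the flips~(\ref{eq:three}). At the end $v$ has degree $3$, and hence it is movable.

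Otherwise the edges at $v$ have arguments $0,\alpha_1,\pi,\pi+\alpha_1$. Choose $u_v$ with argument $\varphi\in(0,\alpha_1)$, and perform the first two flips of~(\ref{eq:three}). Now the edges at $v$ have arguments $0,\varphi,\pi,\pi+\alpha_1$. Two consecutive angles add up to $\pi+\alpha_1-\varphi\neq\pi$, and we are in the previous case.

\smallskip
\textsc{Degree $k\geq5$.} Choose $u^0_v\in K_v(R_1)\cap K_v(R_2)$ and $u^1_v\in K_v(R_2)\cap K_v(R_3)$. Join them by a segment $u^t_v$, $t\in[0,1]$, in the convex cone $K_v(R_2)$. The meshes $Q(R_2,u^t,\eps)$ differ only in the position of $v'$, which has degree $4$. So their flip class is locally constant in $t$, and
$$Q\sim Q(R_2,u^0,\eps)\sim Q(R_2,u^1,\eps)\sim Q(R_3,u^1,\eps).$$
If one of the flips involved deletes $v$, we conclude by Remark~\ref{re:movable}. If not, $v$ has degree $k-1$ in the last mesh, and we conclude by the same remark and induction.
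\end{proof}

\begin{theorem}
\label{th:motion}
Let $Q_t$, $t\in[0,1]$, be meshes of a simple polygon obtained from $Q_0$ by moving its interior vertices continuously. Then $Q_0\sim Q_1$.
\end{theorem}

\begin{proof}
Given $t$, choose small discs around the interior vertices of $Q_t$, such that any placement of the vertices in their discs gives a mesh. If one vertex moves in its disc and the others stay fixed, the flip class is locally constant by Proposition~\ref{prop:movable}, and hence constant. Moving the vertices one at a time, we see that all these meshes are equivalent. So the class of $Q_t$ is locally constant in $t$.
\end{proof}

\begin{corollary}
\label{cor:collar}
For every patch $R$ and every $u\in K(R)$ we have $Q\sim Q(R,u,\eps)$ for all sufficiently small $\eps$.
\end{corollary}

\begin{proof}
Every regular CW structure on a $2$-dimensional disc is shellable. So there are patches $R_1\subset\dots\subset R_m=R$, where $R_1$ is a quad and each inclusion is as in Lemma~\ref{lem:step}. Choose $u^j\in K(R_j)\cap K(R_{j+1})$ for $j<m$, and put $u^m=u$. For small $\eps$, one flip takes $Q$ to $Q(R_1,u^1,\eps)$, and one flip takes $Q(R_j,u^j,\eps)$ to $Q(R_{j+1},u^j,\eps)$. The latter is equivalent to $Q(R_{j+1},u^{j+1},\eps)$ by the convexity of $K(R_{j+1})$, Lemma~\ref{lem:collar} and Theorem~\ref{th:motion}.
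\end{proof}

\section{Meshes of convex polygons}
\label{sec:convex}

By Remark~\ref{re:chart} we may work in $\RR^2$ throughout this section.

\subsection{Existence of meshes}

\begin{remark}
\label{re:strict}
A collar can be used to make a convex polygon $P$ strict. Assume that $0$ is an interior point, and put $u_x=-(1+|x|^2)x$ for each vertex $x$ of $P$. Then $x'=x/g(x)$, where $g(x)=(1-\eps(1+|x|^2))^{-1}$ is a strictly convex function on $P$ for small $\eps$.

We claim that the points $x'$ are the vertices of a strict convex polygon $P'$. At the corners of $P$ the turn is strict by continuity. Any other vertex is $y=\lambda x+(1-\lambda)z$, where $x,z$ are its neighbours and $0<\lambda<1$. The segment $x'z'$ meets the ray through $y$ at the point $y/(\lambda g(x)+(1-\lambda)g(z))$, which is strictly closer to $0$ than $y'$. This proves the claim. By the proof of Lemma~\ref{lem:collar}, the polygon $P'$ and the collar quads form a decomposition of $P$.
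\end{remark}

The following fact is well known (compare~\cite{Ep} and~\cite{BEE}).

\begin{lemma}
\label{lem:exist}
Every even convex polygon has meshes of both parities.
\end{lemma}

\begin{proof}
By Remark~\ref{re:strict} we may assume that it is strict. A strict hexagon can be cut into two quads by a diagonal. It can also be cut into three, by joining three alternate vertices to their centroid. A larger polygon can be cut by diagonals into a hexagon and quads. In the case of a quad, flip it into five quads and add two vertices on one interior edge. This produces two convex hexagons, which have meshes of both parities by the case already treated.
\end{proof}

\subsection{Two results from the literature}

A \emph{topological mesh} of a polygon $P$ is a regular CW structure on a disc, with an identification of its boundary with that of $P$, whose $2$-cells are quadrilaterals any two of which meet in the empty set, a vertex or an edge. Topological meshes are taken up to isomorphisms which fix the boundary. Their flips are defined as in Definition~\ref{def:flip}.

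\begin{theorem}[{Bern, Eppstein and Erickson \cite[Theorem 5]{BEE}}]
\label{th:BEE}
Two topological meshes of a simple polygon whose numbers of quadrilaterals have the same parity are connected by flips through topological meshes.
\end{theorem}

Let $P$ be a strict convex polygon, and let $X$ be a regular CW structure on a disc with boundary identified with that of $P$. Close the disc to a sphere by adding one outer $2$-cell. We call $X$ \emph{polyhedral} if every $2$-cell of this sphere has at least three sides, and any two of them meet in the empty set, a vertex or an edge. In this case the graph of $X$ is $3$-connected~\cite[Section 5.5]{MoTh}. A \emph{realization} of $X$ is a decomposition of $P$ into strict convex polygons, with an isomorphism to $X$ which is the given one on the boundary.

\begin{theorem}[Tutte \cite{Tu}; for arbitrary weights see \cite{GGT}]
\label{th:tutte}
Let $X$ be polyhedral, and place its boundary vertices at the vertices of $P$. For each interior vertex $x$ choose positive numbers $\lambda_{xy}$ with sum $1$, indexed by the neighbours $y$ of $x$. Then the linear system $x=\sum_y\lambda_{xy}\,y$ has a unique solution, and this solution is a realization of $X$.
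\end{theorem}

\begin{corollary}
\label{cor:tutte}
A polyhedral topological mesh has realizations, and they are all equivalent.
\end{corollary}

\begin{proof}
We join two realizations by the method of Floater and Gotsman~\cite{FG}. In a realization each interior vertex is in the interior of the convex hull of its neighbours. So each realization is the solution for some choice of positive weights. Interpolating the weights linearly gives a path of realizations, and Theorem~\ref{th:motion} applies.
\end{proof}

\subsection{Realization of topological flips}

\begin{lemma}
\label{lem:fill}
Let $R$ be a disc which is a union of faces of a cube. Then $R$ has a realization in any strict convex polygon whose boundary is identified with $\partial R$.
\end{lemma}

\begin{proof}
One face, two faces, or three faces in a row are realized by drawing diagonals. For three faces around a vertex, place this vertex at the centroid of its neighbours. For five faces, use a smaller homothetic copy of the quad.

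In the remaining case the boundary is a hexagon $abcdef$, and the faces are $fabp$, $bcqp$, $cdeq$ and $efpq$. Take the segment from the midpoint of $fb$ to the midpoint of $ce$, and place $p$ and $q$ in its interior, in this order. Then $p$ is interior to the triangle $fbq$, and $q$ is interior to the triangle $cep$. This gives the required turns at $p$ and $q$. The other turns are correct because $p$ and $q$ are interior to the strict hexagon. We conclude by Lemma~\ref{lem:degree}.
\end{proof}

\begin{theorem}
\label{th:convex}
Two meshes of a convex polygon are equivalent if they have the same parity.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:collar} to both meshes, taking the whole polygon $P$ as the patch, and using on $\partial P$ the vectors of Remark~\ref{re:strict}. The resulting meshes have the same collar, and it remains to compare two meshes of $P'$. So we may assume that $P$ is strict.

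For a topological mesh $X$, let $\widehat X$ be obtained by attaching the ring $\partial X\times[0,1]$ along $\partial X$. It is polyhedral, because the outer cell meets only the quadrilaterals of the ring, each in one edge. By Corollary~\ref{cor:tutte} its realizations belong to a single flip class, which we denote by $[X]$. By Corollary~\ref{cor:collar}, a mesh of combinatorial type $X$ belongs to $[X]$. In view of Theorem~\ref{th:BEE}, it is enough to prove that $[X_1]=[X_2]$ when a topological flip replaces a disc $R_1\subset X_1$ by a disc $R_2\subset X_2$.

For $i=1,2$, take a realization of $\widehat X_i$ and apply Corollary~\ref{cor:collar} to the patch $R_i$. We obtain a mesh in the class $[X_i]$. Its combinatorial type $Y_i$ consists of the cells of $\widehat X_i$ outside $R_i$, a ring, and a copy of $R_i$ inside the ring. The complex $Y_i$ is polyhedral, since it comes from a mesh and the quads which meet $\partial P$ have not changed. By Corollary~\ref{cor:tutte} every realization of $Y_i$ belongs to $[X_i]$.

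Replace the copy of $R_i$ in $Y_i$ by a single $2$-cell $D$. The resulting complex $Z$ is the same for $i=1,2$. It is polyhedral, because $D$ meets only the quadrilaterals of the ring around it, each in one edge. By Theorem~\ref{th:tutte} it has a realization, in which $D$ is a strict convex polygon. Using Lemma~\ref{lem:fill}, fill $D$ once with $R_1$ and once with $R_2$. We obtain realizations of $Y_1$ and $Y_2$ which differ by one flip. Hence $[X_1]=[X_2]$.
\end{proof}

\section{The obstructions to flip equivalence}
\label{sec:global}

Let $(S,V)$ be a polygonal surface. All homology and cohomology groups have coefficients in $\ZZ/2$.

\subsection{The flip classes of an even decomposition}

\begin{definition}
A mesh is \emph{subordinate} to an even decomposition $\D$ if it is obtained by choosing a mesh of each $2$-cell of $\D$. In particular no edge of $\D$ is subdivided.
\end{definition}

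By Lemma~\ref{lem:exist} there are subordinate meshes of both parities. The next lemma lets us apply Theorem~\ref{th:convex} across an edge of $\D$.

\begin{lemma}
\label{lem:hexagon}
Let $Q$ be subordinate to $\D$, and let $e$ be an interior edge of $\D$, between the cells $A$ and $B$. After flips inside $A$ and inside $B$, the two quads $a\subset A$ and $b\subset B$ which contain $e$ form an embedded strict convex hexagon.
\end{lemma}

\begin{proof}
We have $A\neq B$, since $\D$ is regular. Let $e=xy$. Apply Corollary~\ref{cor:collar} to the whole of $A$, in a chart as in Remark~\ref{re:chart}. As $A$ is convex, $K_x(A)$ and $K_y(A)$ consist of all the directions which point into its interior. So we can choose $u_x$ and $u_y$ so that the collar quad $a$ over $e$ has acute angles at $x$ and $y$, for the metric of $S$. Do the same in $B$.

The set $a\setminus e$ lies in the interior of $A$, and $b\setminus e$ lies in that of $B$. So $a\cup b$ is an embedded disc. Place $a$ and $b$ in $M$ on opposite sides of $e$. They form a hexagon with all angles smaller than $\pi$. For small $\eps$ it is close to $e$, so in the spherical case it lies in an open hemisphere.
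\end{proof}

\begin{proposition}
\label{prop:sub}
Two meshes of the same parity which are subordinate to $\D$ are equivalent.
\end{proposition}

\begin{proof}
To a subordinate mesh associate the cochain in $C^2(\D)$ whose value on a cell is the parity of the number of quads in it. If two meshes have the same cochain, they are equivalent by Theorem~\ref{th:convex}, applied in each cell.

Let $e$ be an interior edge. The flips of Lemma~\ref{lem:hexagon} do not change the cochain. Replace each of $a$ and $b$ by a mesh with an even number of quads. By Theorem~\ref{th:convex} for the hexagon $a\cup b$, this preserves the flip class. It changes the cochain exactly at $A$ and $B$. The dual graph of $\D$ is connected, so such changes connect any two cochains with the same total sum.
\end{proof}

\begin{notation}
For $p\in\ZZ/2$ we denote by $[\D,p]$ the flip class of the meshes of parity $p$ subordinate to $\D$.
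\end{notation}

\begin{proposition}
\label{prop:refine}
Let $\E$ be an even decomposition which subdivides the even decomposition $\D$, so that each edge of $\D$ is divided into an odd number of edges. Then $[\E,p]=[\D,p]$.
\end{proposition}

\begin{proof}
Suppose first that $\E$ is obtained by adding an even number of vertices on one interior edge $e$. Take a mesh of parity $p$ subordinate to $\D$, with quads $a,b$ as in Lemma~\ref{lem:hexagon}. With the new vertices, $a$ and $b$ are even convex polygons. Choose meshes of them with an even total number of quads. By Theorem~\ref{th:convex} for the hexagon $a\cup b$, the new mesh is equivalent to the old one. It is subordinate to $\E$.

In general, let $\D'$ be obtained from $\D$ by adding the vertices of $\E$ which lie on its edges. Applying the first case to one edge at a time, we get $[\D',p]=[\D,p]$. A mesh subordinate to $\E$ is also subordinate to $\D'$, so $[\E,p]=[\D',p]$.
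\end{proof}

\subsection{The obstruction to a common refinement}

A decomposition $\D$ is even if and only if the cochain $\mathbf 1$, with value $1$ on every edge, is a cocycle.

\begin{definition}
For an even decomposition $\D$, let $w(\D)\in H^1(S,V)$ be the class of $\mathbf 1$. Let $W(S,V)\subset H^1(S,V)$ be the set of the classes which take the value $1$ on every boundary edge.
\end{definition}

The boundary edges have their ends in $V$, so this condition makes sense, and $w(\D)\in W(S,V)$. Two cellular cocycles define the same class in $H^1(S,V)$ if and only if they differ by $\delta f$, where $f$ is a function on the vertices which vanishes on $V$.

\begin{remark}
\label{re:cocycle}
Let $\E$ be any decomposition, and let $c$ be a cocycle on $\E$ which represents a class $w\in W(S,V)$. Add one vertex in the interior of each edge on which $c$ vanishes. No boundary edge is affected, and each edge $e$ is divided into a number of edges congruent to $c(e)$. So we obtain an even decomposition $\E_c$ with $w(\E_c)=w$.
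\end{remark}

\begin{proposition}
\label{prop:overlay}
Let $\D_1,\D_2$ be even decompositions with no common unmarked vertex. If $w(\D_1)=w(\D_2)$, then $[\D_1,p]=[\D_2,p]$.
\end{proposition}

\begin{proof}
Let $\E$ be the overlay of the two decompositions. Its $1$-skeleton is the union of their $1$-skeleta. Its vertices are their vertices and the finitely many points where their edges cross. A component of the complement of the $1$-skeleton is a polygonal region inside a cell of $\D_1$, all of whose angles are at most $\pi$. So it is convex, and $\E$ is a decomposition.

Choose a cocycle $c$ on $\E$ which represents the common class $w$. For an edge $e$ of $\D_i$, let $c_i(e)$ be the sum of the values of $c$ on the edges of $\E$ contained in $e$. Then $c_i$ is a cocycle on $\D_i$ which represents $w$. Hence
$$c_i=\mathbf 1+\delta f_i,$$
where $f_i$ is a function on the vertices of $\D_i$ which vanishes on $V$. By hypothesis the domains of $f_1$ and $f_2$ meet only in $V$. So they have a common extension $f$ to the vertices of $\E$.

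The cocycle $c'=c+\delta f$ has sum $1$ along every edge of $\D_1$ and along every edge of $\D_2$. Therefore the even decomposition $\E_{c'}$ divides each of these edges into an odd number of edges. By Proposition~\ref{prop:refine},
\[
[\D_1,p]=[\E_{c'},p]=[\D_2,p].\qedhere
\]
\end{proof}

\subsection{Classification of meshes}

\begin{theorem}
\label{th:main}
Let $(S,V)$ be a polygonal surface. The assignment $Q\mapsto(w(Q),|Q|\bmod 2)$ induces a bijection
$$\{\text{meshes of }(S,V)\}/\!\sim\ \longrightarrow\ W(S,V)\times\ZZ/2.$$
\end{theorem}

\begin{proof}
A flip preserves the parity. If it is supported in the disc $B$, it does not change the restriction of $w(Q)$ to $H^1(S\setminus\operatorname{int}B,V)$. This restriction map is injective, because $H^1(B,\partial B)=0$. So the assignment is constant on flip classes.

Let $w\in W(S,V)$ and $p\in\ZZ/2$. Take a decomposition $\T$ of $(S,V)$ into triangles, and a cocycle $c$ on $\T$ which represents $w$. A mesh of parity $p$ subordinate to $\T_c$ has invariants $(w,p)$. This proves surjectivity.

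Let $Q_1,Q_2$ be meshes with invariants $(w,p)$. The unmarked vertices of $\T$ are smooth interior points of $S$, so they can be displaced slightly. We may thus assume that none of them is a vertex of $Q_1$ or $Q_2$. We choose the additional vertices of $\T_c$ with the same property. Each $Q_i$ is an even decomposition, and is subordinate to itself. By Proposition~\ref{prop:overlay},
$$[Q_1,p]=[\T_c,p]=[Q_2,p],$$
that is, $Q_1\sim Q_2$.
\end{proof}

\begin{corollary}
\label{cor:count}
If the number of boundary edges is odd, there are no meshes. If it is even, there are exactly $2^{b+1}$ flip classes, where $b=\dim H_1(S\setminus(V\cup\partial S))$. For a planar polygonal domain with $h$ holes this number is $2^{h+1}$.
\end{corollary}

\begin{proof}
Put $N=V\cup\partial S$. The triple $(S,N,V)$ gives an exact sequence
$$0\to H^1(S,N)\to H^1(S,V)\to H^1(N,V)\to H^2(S,N)=\ZZ/2.$$
The group $H^1(N,V)$ consists of the functions on the boundary edges, and the last map adds their values. So $W(S,V)$ is non-empty exactly when the number of boundary edges is even, and then it is a coset of $H^1(S,N)$. By Lefschetz duality this group is isomorphic to $H_1(S\setminus N)$.
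\end{proof}

\section{Consequences and examples}
\label{sec:examples}

The two invariants are also preserved by topological flips which delete no marked point, and by isotopies which fix $V$. So Theorem~\ref{th:main} shows that two meshes related by such operations are already related by geometric flips. It also shows that local remeshing operations can be simulated without leaving their support.

\begin{corollary}
Let $Q,Q'$ be meshes of the same parity which agree outside the interior of a disc $B$. Assume that $B$ is a subcomplex of both, with no marked point in its interior. Then they are connected by flips inside $B$.
\end{corollary}

\begin{proof}
Mark the vertices on $\partial B$, and apply Theorem~\ref{th:main} to $B$. In this case $b=0$, so there is only one possible class $w$.
\end{proof}

\begin{corollary}
Any two meshes of a simple polygon are connected by flips and at most one exchange between the meshes of a strict convex hexagon with two and with three quads.
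\end{corollary}

\begin{proof}
After a flip we may assume that one of the meshes has an interior edge. Lemma~\ref{lem:hexagon}, applied to this mesh as the decomposition $\D$, gives a mesh in which two quads form a strict convex hexagon. The exchange in this hexagon joins the two flip classes.
\end{proof}

\begin{example}
Parity is not a complete invariant if the domain has a hole. Let $S$ be the region between the squares $[-1,1]^2$ and $[-3,3]^2$, with the eight corners marked. The diagonals cut it into a mesh $Q$ of four trapezoids. Adding the boundary of $[-2,2]^2$ gives a mesh $Q'$ of eight trapezoids. On the segment from $(1,1)$ to $(3,3)$ the class $w(Q)$ takes the value $1$, and $w(Q')$ takes the value $0$. So $Q$ and $Q'$ are not equivalent, and every mesh of $S$ with an even number of quads is equivalent to exactly one of them.
\end{example}

\begin{example}
The flat torus $\RR^2/\ZZ^2$ with no marked point has eight flip classes. The grid with $m\times n$ rectangles, where $m,n\geq2$, has $w=(m,n)$ and parity $mn$ modulo $2$. So two such grids are equivalent if and only if their sizes agree modulo $2$, and four of the eight classes contain none of them. A closed orientable hyperbolic surface of genus $g$ with no marked point has $2^{2g+1}$ flip classes.
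\end{example}

\end{document}
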